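\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\begin{document}
\sloppy
\title{\Large Vector boson with arbitrary dipole moments\\ in constant electromagnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Proca equation for a charged boson with arbitrary gyromagnetic ratio $g$ and arbitrary electric dipole moment is solved in collinear constant electric and magnetic fields. On each Landau level it is equivalent to scalar equations with a constant Hermitian mass matrix. This gives the complete orthonormal sets of in- and out-solutions, the Bogoliubov coefficients and the propagator. The coefficients follow from the scalar ones when the squared transverse mass is replaced by a root of a cubic equation. Earlier formulas for the pair production rate in collinear fields at $g\ne2$ turn out to be the weak field limit of the exact one. For a boson without electric dipole moment in a purely electric field the rate is found in closed form. For $g<2$ it grows exponentially with the field. The coupling of the $W$-boson is the only one for which the number of pairs per state stays bounded in a strong field at every ratio $H/E$. The one loop Lagrange function of a purely magnetic or purely electric field is obtained for arbitrary $g$.
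\end{abstract}

\section{Introduction}

The magnetic moment of a charged vector boson is a free parameter of its wave equation [1]. Minimal coupling gives $g=1$, the $W$-boson has $g=2$, and an electric dipole moment may also be present. The theory of the vacuum in a constant field is well developed for $g=2$. The Lagrange function was found by Vanyashin and Terentyev [2]. The in- and out-solutions, Bogoliubov coefficients and propagator were found by Nikishov [3]. Recent treatments of pair production [4] and of the propagator in a magnetic field [5] obtain their formulas for the same coupling. In this case the divergence of the wave function vanishes and the equations for its components decouple. What happens when they do not?

Only parts of the answer are available. The energy levels in a purely magnetic field are known for any $g$ [6]. The wave equation with anomalous magnetic moment in a purely electric field was studied in [7], and pair production for $g=1$ in a time-dependent electric field in [8]. For collinear fields and arbitrary $g$ a production rate was obtained semiclassically by Marinov and Popov [9]. Kruglov [10] included the electric dipole moment. He solved a simpler equation, which contains an extra scalar state of negative norm, and then subtracted the scalar rate. In a purely electric field the rate of [9, 10] does not depend on $g$.

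We solve the Proca equation itself, with both fields and both dipole moments, and thus extend the results of [3] to all these couplings. The main step is the reduction to scalar equations in Sec.~3. The Bogoliubov coefficients are given in (27) and the propagator in (44)--(46). The exact rate (28) agrees with [9, 10] only in the weak field limit, and in a strong field it can exceed their value by an exponential factor. The external field is prescribed throughout, and radiative corrections are neglected.

\section{Wave equation in constant electromagnetic field}

We use the conventions of [3]: $\eta_{\mu\nu}={\rm diag}(-1,1,1,1)$, $e>0$, $\Pi_\mu=-iD_\mu=-i\partial_\mu+eA_\mu$. With $\psi_{\mu\nu}=D_\mu\psi_\nu-D_\nu\psi_\mu$ the Lagrangian is
$$
-\tfrac12\psi^*_{\mu\nu}\psi^{\mu\nu}-m^2\psi^*_\mu\psi^\mu
+ie\,\psi^*_\mu[(g-1)F^{\mu\nu}+\sigma\tilde F^{\mu\nu}]\psi_\nu .
$$
The real parameter $\sigma$ measures the electric dipole moment. In a constant field the wave equation is
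$$
(W\psi)^\mu\equiv(\Pi^2+m^2)\psi^\mu-\Pi^\mu\Pi_\nu\psi^\nu
-ie(gF+\sigma\tilde F)^\mu{}_\nu\psi^\nu=0. \eqno(1)
$$
Any constant field, except the crossed one with both invariants zero, is collinear in a suitable frame. We take $A_2=Hx_1$, $A_3=-Et$, so that $F_{12}=H$, $F_{30}=E$, $\tilde F_{12}=E$, $\tilde F_{30}=-H$. Unless stated otherwise, $E>0$ and $H\ge0$. We denote
$$
b=eH,\quad \epsilon=eE,\quad a=g-2,\quad
\beta=ab+\sigma\epsilon,\quad \gamma=a\epsilon-\sigma b. \eqno(2)
$$
The case treated in [3] is $\beta=\gamma=0$.

The normalized Landau functions are
$$
h_n=i^n\Big(\frac b\pi\Big)^{1/4}\frac{D_n(\zeta)}{\sqrt{n!}},\qquad
\zeta=\sqrt{2b}\,\Big(x_1+\frac{p_2}{b}\Big),
$$
where $D_n$ is the parabolic cylinder function [11] and $h_n=0$ for $n<0$. They satisfy
$(\Pi_1+i\Pi_2)h_n=\sqrt{2b(n+1)}\,h_{n+1}$ and $(\Pi_1-i\Pi_2)h_n=\sqrt{2bn}\,h_{n-1}$. Omitting the factor $e^{i(p_2x_2+p_3x_3)}$, we put
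$$
\psi^1+i\psi^2=\sqrt2\,v_1(t)h_{n+1},\quad
\psi^1-i\psi^2=\sqrt2\,v_2(t)h_{n-1},\quad
\psi^0\pm\psi^3=\psi^\pm(t)h_n, \eqno(3)
$$
$$
k_1=\sqrt{b(n+1)},\quad k_2=\sqrt{bn},\quad q=k_1^2+k_2^2=b(2n+1),\quad k_1^2-k_2^2=b. \eqno(4)
$$
Any vector function can be expanded in the columns (3) with $n\ge-1$. We write the formulas for $n\ge1$. For $n=0$ the component $v_2$ is to be deleted. For $n=-1$ only $v_1$ remains, with $k_1=0$ and $q=-b$. For $H=0$ we replace $h_n$ by $e^{ip_1x_1}$ and $h_{n\pm1}$ by $e^{ip_1x_1}(p_1\pm ip_2)/p_\perp$. Then $k_1=k_2=p_\perp/\sqrt2$ and $q=p_\perp^2$.

The operators acting on $t$ are $\Pi^0=i\partial_t$, $\Pi^3=p_3-\epsilon t$ and
$$
\Pi^\pm=\Pi^0\pm\Pi^3,\qquad K=(\Pi^0)^2-(\Pi^3)^2,\qquad U=m^2+q-K.
$$
From $[\Pi^0,\Pi^3]=-i\epsilon$ we have
$$
\Pi^\pm\Pi^\mp=K\pm i\epsilon,\qquad U\Pi^\mp=\Pi^\mp(U\mp2i\epsilon). \eqno(5)
$$
We shall need three combinations of the components:
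$$
\kappa=k_1v_1+k_2v_2,\quad
f=\tfrac12(\Pi^-\psi^+-\Pi^+\psi^-),\quad
S=\kappa-\tfrac12(\Pi^-\psi^++\Pi^+\psi^-). \eqno(6)
$$
Here $Sh_n=\Pi_\mu\psi^\mu$ and $fh_n=\Pi^0\psi^3-\Pi^3\psi^0$.

The vector $j=W\psi$ again has the form (3). Its components, in the order $(v_1,v_2,\psi^+,\psi^-)$, are
$$
j_1=(U-\beta)v_1-k_1S,\qquad j_2=(U+\beta)v_2-k_2S, \eqno(7)
$$
$$
j^\pm=(U\mp2i\epsilon\mp i\gamma)\psi^\pm-\Pi^\pm S. \eqno(8)
$$
By (5) and (6), eq.~(8) can also be written as
$$
j^+=\rho^*\psi^+-\Pi^+(\kappa+f),\qquad j^-=\rho\,\psi^--\Pi^-(\kappa-f),
$$
$$
\rho=m^2+q+i(\epsilon+\gamma). \eqno(9)
$$
The number $\rho$ does not vanish for $n\ge0$.

According to (5) and (8), $\Pi^\mp j^\pm=(U\mp i\gamma)\Pi^\mp\psi^\pm-(K\mp i\epsilon)S$. Together with (7) this gives the divergence
$$
\Pi\cdot j\equiv k_1j_1+k_2j_2-\tfrac12(\Pi^-j^++\Pi^+j^-)
=m^2S-\beta(k_1v_1-k_2v_2)+i\gamma f. \eqno(10)
$$
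Thus for a solution of (1) the quantity $S$ is in general nonzero, and it couples all four components.

The dipole terms contain no derivatives and do not enter the conserved charge. For two solutions this charge is
$$
J(\psi',\psi)=\int dx_1\sum_{k=1}^3
\big[\psi'^{k*}(\Pi^0\psi^k-\Pi^k\psi^0)+(\Pi^0\psi'^k-\Pi^k\psi'^0)^*\psi^k\big].
$$
It vanishes for different $n$. For equal $n$ we use the notation $\{y',y\}=i(y'^*\partial_ty-y\,\partial_ty'^*)$ and find
$$
J=\sum_{i=1,2}\{v'_i,v_i\}-\tfrac12\big[(\kappa'-f')^*\psi^++(\kappa'+f')^*\psi^-
+\psi'^{+*}(\kappa-f)+\psi'^{-*}(\kappa+f)\big]. \eqno(11)
$$

\section{Reduction to scalar equations}

We introduce the column $w=R\psi$ with three components:
$$
w_i=v_i-k_i\phi\quad(i=1,2),\qquad w_3=m\phi,\qquad \phi=\frac{\kappa+f}{\rho^*}. \eqno(12)
$$
For a solution, (9) gives $\psi^+=\Pi^+\phi$. So $w_1,w_2$ are the transverse components in the light-front gauge, and $\phi$ is the Stueckelberg field. Such variables are familiar for a neutral massive vector field [12].

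In the opposite direction we define $\psi=Tw$ by
$$
\begin{bmatrix}v_1\\ v_2\\ \psi^+\\ \psi^-\end{bmatrix}=
\begin{bmatrix}
1&0&k_1/m\\
0&1&k_2/m\\
0&0&\Pi^+/m\\
2k_1\Pi^-/\rho&2k_2\Pi^-/\rho&(2q-\rho^*)\Pi^-/(m\rho)
\end{bmatrix}
\begin{bmatrix}w_1\\ w_2\\ w_3\end{bmatrix}. \eqno(13)
$$
The last line means $\rho\psi^-=\Pi^-(2\kappa-\rho^*w_3/m)$. We also define the constant matrix
$$
C={\rm diag}(0,\,0,\,1/\rho^*,\,1/\rho). \eqno(14)
$$
A dagger denotes the formal adjoint with respect to the forms $\int dt\,w'^\dagger w$ and
$\int dt\,[v_1'^*v_1+v_2'^*v_2-\frac12(\psi'^{+*}\psi^-+\psi'^{-*}\psi^+)]$. In particular, $W^\dagger=W$ and $C^\dagger=C$.

We shall prove two operator identities:
$$
TR+CW=1,\qquad T^\dagger W=(M-K)R. \eqno(15)
$$
Here $M$ is the constant Hermitian matrix
$$
M=m^2+q+\begin{bmatrix}
-\beta&0&-k_1\omega^*/m\\
0&\beta&k_2\omega/m\\
-k_1\omega/m&k_2\omega^*/m&(|\omega|^2-\Lambda)/m^2
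\end{bmatrix},
$$
$$
\omega=\beta+i\gamma,\qquad \Lambda=\beta^2+\beta b-\gamma\epsilon. \eqno(16)
$$
For $n=0$ the component $w_2$ and the second row and column of $M$ are deleted. For $n=-1$ we have $T=R=1$, $C=0$ and $M=m^2-b-\beta$.

The components of $TR\psi$ are $v_1$, $v_2$, $\Pi^+(\kappa+f)/\rho^*$ and $\Pi^-(\kappa-f)/\rho$. Hence the first identity follows from (9).

For the second we use $\rho+\rho^*=2(m^2+q)$ and obtain from (13), for any column $j$,
$$
(T^\dagger j)_i=j_i-\frac{k_i}{\rho^*}\Pi^-j^+,\qquad
m(T^\dagger j)_3=\Pi\cdot j+\frac{m^2}{\rho^*}\Pi^-j^+. \eqno(17)
$$
Now let $j=W\psi$. Since $\Pi^-\psi^++S=\kappa+f=\rho^*\phi$, eqs.~(9) and (5) give
$$
\frac1{\rho^*}\Pi^-j^+=\Pi^-\psi^+-(K-i\epsilon)\phi=(U-i\gamma)\phi-S. \eqno(18)
$$
When (7), (10) and (18) are inserted in (17), the quantity $S$ cancels in all three components. In the remaining terms we substitute $v_i=w_i+k_i\phi$ and
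$$
f=\rho^*\phi-\kappa=(m^2-i\epsilon-i\gamma)\phi-k_1w_1-k_2w_2.
$$
The result is
$$
\begin{aligned}
(T^\dagger W\psi)_1&=(U-\beta)w_1-k_1\omega^*\phi,\\
(T^\dagger W\psi)_2&=(U+\beta)w_2+k_2\omega\phi,\\
m(T^\dagger W\psi)_3&=[m^2U+\gamma^2+\gamma\epsilon-\beta b]\phi-k_1\omega w_1+k_2\omega^*w_2.
\end{aligned} \eqno(19)
$$
As $\gamma^2+\gamma\epsilon-\beta b=|\omega|^2-\Lambda$, this is the second identity in (15).

It follows that if $\psi$ solves (1), then $w=R\psi$ solves
$$
[\partial_t^2+(p_3-\epsilon t)^2+M]\,w=0, \eqno(20)
$$
and $\psi=Tw$. Conversely, the adjoint identity $WT=R^\dagger(M-K)$ shows that $Tw$ solves (1) whenever $w$ solves (20).

Different $w$ give different $\psi$. Indeed, $Tw=0$ implies $\kappa=0$ and $\Pi^+w_3=\Pi^-w_3=0$. Then $w_3=0$, because $[\Pi^+,\Pi^-]=2i\epsilon$, and so $w=0$. Thus the solutions of (1) and (20) are in one-to-one correspondence.

This correspondence preserves the charge. For a solution we have $\psi^+=\Pi^+\phi$ and $\rho\psi^-=\Pi^-\chi$, where $\chi=\kappa-f=2\kappa-\rho^*\phi$. We insert this in (11). The terms with $\Pi^3$ cancel in pairs, and
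$$
\begin{aligned}
J&=\sum_{i=1,2}\{v_i',v_i\}-\tfrac12\{\chi',\phi\}-\tfrac12\{\phi',\chi\}\\
&=\sum_{i=1,2}\{v_i',v_i\}-\{\kappa',\phi\}-\{\phi',\kappa\}+(m^2+q)\{\phi',\phi\}
=\sum_{A=1}^3\{w_A',w_A\}.
\end{aligned} \eqno(21)
$$
All three terms enter with the sign of an ordinary scalar field, for any $g$, $\sigma$ and field strength.

The eigenvalues $\mu_r^2$ of $M$ are real. We write $\mu^2=m^2+q-u$ and find from (16) and (4)
$$
(u^2-\beta^2)(m^2u+|\omega|^2-\Lambda)=|\omega|^2(qu+\beta b). \eqno(22)
$$
For $n\ge1$ all three roots occur. For $n=0$ the factor $u+\beta$ is to be cancelled, and for $n=-1$ only $u=\beta$ occurs. We denote the orthonormal eigenvectors by $d_r$. For $u\ne\pm\beta$ they are proportional to
$$
\Big(\frac{k_1\omega^*}{u-\beta},\ -\frac{k_2\omega}{u+\beta},\ m\Big).
$$
For $E=\sigma=0$ eq.~(22) splits into $u=0$ and $m^2u^2-\beta bu-\beta^2(m^2+q)=0$. This gives the known levels in a magnetic field [6].

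\section{Vector boson in constant electromagnetic field}

Along each $d_r$, eq.~(20) is the equation of a scalar boson with
$$
\lambda=\frac{\mu_r^2}{\epsilon},\quad \nu=\frac{i\lambda}2-\frac12,\quad
z=\sqrt{2\epsilon}\,\Big(t-\frac{p_3}{\epsilon}\Big),\quad \tau=-e^{-i\pi/4}z.
$$
Its normalized solutions are [3, 13]
$$
{}_+\varphi=N D_\nu(\tau),\quad {}^-\varphi=N D_\nu(-\tau),\quad
{}_-\varphi=({}_+\varphi)^*,\quad {}^+\varphi=({}^-\varphi)^*, \eqno(23)
$$
with $N=(2\epsilon)^{-1/4}e^{-\pi\lambda/8}$. A lower (upper) index gives the sign of the frequency for $t\to-\infty$ ($t\to+\infty$). This sign is defined by the factor $\exp(\pm iz^2/4)$ in the asymptotic expansion, and the definition applies to negative $\lambda$ as well.

The operators $T$ and $R$ are differential operators with polynomial coefficients, so they do not mix these two factors. Therefore the in- and out-solutions of (1) are
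$$
{}_\pm\psi_r=T\,d_r\,{}_\pm\varphi_r,\qquad {}^\pm\psi_r=T\,d_r\,{}^\pm\varphi_r. \eqno(24)
$$
For example, using $\Pi^\pm=-e^{i\pi/4}\sqrt{2\epsilon}\,(\partial_\tau\mp\tau/2)$ and the recurrence relations for $D_\nu$, we have
$$
{}_+\psi_r:\qquad
\begin{bmatrix}v_1\\ v_2\\ \psi^+\\ \psi^-\end{bmatrix}
=N\begin{bmatrix}
\alpha_1D_\nu(\tau)\\ \alpha_2D_\nu(\tau)\\
\alpha_+e^{i\pi/4}\sqrt{2\epsilon}\,D_{\nu+1}(\tau)\\
-\alpha_-e^{i\pi/4}\sqrt{2\epsilon}\,\nu D_{\nu-1}(\tau)
\end{bmatrix}, \eqno(25)
$$
$$
\alpha_+=\frac{(d_r)_3}{m},\quad \alpha_i=(d_r)_i+k_i\alpha_+,\quad
\alpha_-=\frac{2(k_1\alpha_1+k_2\alpha_2)-\rho^*\alpha_+}{\rho}.
$$
By Sec.~3 each of the two sets (24) is complete. By (21),
$$
J({}_\pm\psi_r,{}_\pm\psi_{r'})=\pm\delta_{rr'},\qquad J({}_+\psi_r,{}_-\psi_{r'})=0, \eqno(26)
$$
and the same holds for the out-solutions.

The scalar functions are related by the formula [11]
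$$
D_\nu(\tau)=e^{i\pi\nu}D_\nu(-\tau)+\frac{\sqrt{2\pi}}{\Gamma(-\nu)}e^{i\pi(\nu+1)/2}D_{-\nu-1}(-i\tau).
$$
The same operator $Td_r$ acts on all four functions in (24). So the Bogoliubov transformation does not mix different $r$:
$$
{}_+\psi_r=c_1\,{}^+\psi_r+c_2\,{}^-\psi_r,\qquad
{}_-\psi_r=c_2^*\,{}^+\psi_r+c_1^*\,{}^-\psi_r,
$$
$$
c_1=\frac{\sqrt{2\pi}\,e^{-\pi(\lambda-i)/4}}{\Gamma(\frac12-\frac{i\lambda}2)},\qquad
c_2=e^{-\pi(\lambda+i)/2},\qquad
\lambda=\frac{m^2+eH(2n+1)-u_r}{eE}. \eqno(27)
$$
Here $u_r$ is a root of (22). Since $\lambda$ is real, $|c_1|^2-|c_2|^2=1$. For $g=2$, $\sigma=0$ all $u_r$ vanish, the three polarizations begin at $n=-1,0,1$, and we recover the coefficients of [3].

In view of (26) and (27) the quantization is the same as for scalar bosons [13]. In a state $(p_2,p_3,n,r)$ the mean number of pairs created from the vacuum is $|c_2|^2$. The probability of creating exactly $k$ pairs is $|c_2|^{2k}/|c_1|^{2k+2}$. The number of states with given $n,r$ per unit four-volume is $\epsilon b/4\pi^2$. The pair production rate $\mathcal N$ and the imaginary part of the Lagrange function are therefore
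$$
\mathcal N=\frac{\epsilon b}{4\pi^2}\sum_{n=-1}^\infty{\rm tr}\,e^{-\pi M/\epsilon},\qquad
2\,{\rm Im}\,\mathcal L=\frac{\epsilon b}{4\pi^2}\sum_{n=-1}^\infty\ln\det\big(1+e^{-\pi M/\epsilon}\big). \eqno(28)
$$
For $H=0$ we replace $b\sum_n$ by $\frac12\int_0^\infty dq$. The sums converge in any field, because (16) gives
$$
|u_r|\le|\beta|+|\omega|\sqrt q/m+\big||\omega|^2-\Lambda\big|/m^2\qquad(n\ge0).
$$

The same estimate allows us to pass term by term to the limit $m^2/\epsilon\to\infty$ at fixed $H/E$. In this limit $M-m^2-q$ becomes ${\rm diag}(-\beta,\beta,0)$. Summing three geometric series, we get
$$
\mathcal N\simeq\frac{\epsilon b}{8\pi^2}\,
\frac{1+2\cosh\pi(gH/E+\sigma)}{\sinh(\pi H/E)}\,e^{-\pi m^2/\epsilon}. \eqno(29)
$$
This is eq.~(46) of [10], and for $\sigma=0$ it is the result of [9]. Thus these formulas give the leading weak field term of (28).

\section{Vector boson in constant electric field}

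Let $H=\sigma=0$, so that $\beta=0$ and $\gamma=a\epsilon$. One root of (22) is $u=0$. The other two satisfy $m^2u^2+a(a+1)\epsilon^2u-a^2\epsilon^2q=0$. Hence
$$
\mu_0^2=m^2+p_\perp^2,\qquad
\mu_\pm^2=m^2+\frac{\epsilon^2}{4m^2}\big[(x\pm a)^2-1\big],
$$
$$
x=\sqrt{(a+1)^2+4m^2p_\perp^2/\epsilon^2}. \eqno(30)
$$
For $g\ne2$ the Bogoliubov coefficients depend on the polarization. (This special case overlaps in subject with [7, 8]; we have not compared (30) with the formulas of those papers.)

The integral over $q=p_\perp^2$ can be done exactly. We define $\Phi$ by
$$
s\int_0^\infty dq\,{\rm tr}\,e^{-sM}=e^{-sm^2}\Phi(y),\qquad y=\frac{s\epsilon^2}{m^2}. \eqno(31)
$$
Since $s\,dq=\frac12yx\,dx$, we have
$$
\Phi=1+\frac y2\int_{|a+1|}^\infty x\,dx\sum_\pm e^{-y[(x\pm a)^2-1]/4}.
$$
The integrand is odd in $x$, so the lower limit may be replaced by $a+1$. Shifting the variable in each term, we obtain
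$$
\Phi=1+\frac y2\Big[\int_{2a+1}^\infty(x-a)\,e^{-y(x^2-1)/4}dx+\int_1^\infty(x+a)\,e^{-y(x^2-1)/4}dx\Big].
$$
The terms proportional to $x$ are elementary. The others combine into an integral from $1$ to $2a+1$, in which we put $x=1+2a\xi$. The result is
$$
\Phi(y)=2+e^{-a(1+a)y}+a^2y\int_0^1d\xi\;e^{-a\xi(1+a\xi)y},\qquad a=g-2. \eqno(32)
$$
Thus the exact rate is
$$
\mathcal N=\frac{(eE)^2}{8\pi^3}\,e^{-\pi m^2/eE}\;\Phi\Big(\frac{\pi eE}{m^2}\Big). \eqno(33)
$$

The factor $\Phi$ is the ratio of the vector rate to the scalar one. For $g=2$ it equals 3, as in [2--4]. Eq.~(29) would give 3 for every $g$, whereas
$$
\Phi=3-(g-2)y+\tfrac16(g-2)^2(g^2-g+1)y^2+\cdots.
$$
For the minimally coupled boson
$$
\Phi(y)=3+\sqrt{\pi y}\;e^{y/4}\,{\rm erf}(\sqrt y/2),\qquad g=1. \eqno(34)
$$

Next we minimize (30) over $x\ge|a+1|$. For $g\ge2$ all $\mu^2$ are at least $m^2$. For $g<2$ negative $\mu^2$ appear when the field exceeds $E_c$, where
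$$
eE_c=\begin{cases}2m^2,& g\le3/2,\\[2pt]
m^2/\sqrt{(g-1)(2-g)},& 3/2\le g<2.\end{cases} \eqno(35)
$$
For $g<3/2$ this happens first at $p_\perp^2=(3-2g)m^2$, and for $3/2\le g<2$ at $p_\perp=0$. A mode with $\mu^2<0$ has imaginary frequency during the finite time $2|\mu|/\epsilon$, and more than one pair is created in it on average. As long as all $\mu^2$ are positive, we may expand the logarithm in (28) and use (31):
$$
{\rm Im}\,\mathcal L=\frac{\epsilon^2}{16\pi^3}\sum_{k=1}^\infty\frac{(-1)^{k+1}}{k^2}\,
e^{-k\pi m^2/\epsilon}\,\Phi\Big(\frac{k\pi\epsilon}{m^2}\Big). \eqno(36)
$$
Eqs.~(28) and (33) hold on both sides of $E_c$.

For $y\to\infty$ the integral in (32) is determined by the point where the exponent is largest. This point is $\xi=0$ for $g>2$, $\xi=1$ for $3/2<g<2$, and $\xi=-1/2a$ for $g<3/2$. Accordingly,
$$
\Phi\simeq\begin{cases}
g,& g>2,\\[2pt]
\dfrac{g-1}{2g-3}\,e^{(g-1)(2-g)y},& 3/2<g<2,\\[8pt]
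(2-g)\sqrt{\pi y}\,e^{y/4},& g<3/2.
\end{cases} \eqno(37)
$$
For $g=3/2$ the last line is to be halved. So for any $g<2$ the rate grows exponentially with $E$.

\section{Vector boson in overcritical field}

We now find when such growth occurs for arbitrary $g$ and $\sigma$. Let both fields increase at fixed $H/E$. For $n\ge0$ we write
$$
M=m^2+{\rm diag}(-\beta,\beta,0)+Q.
$$
By a unitary transformation of the first two components, $Q$ splits into the number $q$ (absent for $n=0$) and the block
$$
Q'=\begin{bmatrix}q&|\omega|\sqrt q/m\\ |\omega|\sqrt q/m&q+(|\omega|^2-\Lambda)/m^2\end{bmatrix},
\qquad \det Q'=q\Big(q-\frac{\Lambda}{m^2}\Big). \eqno(38)
$$
The behaviour of the rate is governed by the sign of
$$
\Lambda=e^2\big[(g-1)(g-2)H^2+2(g-1)\sigma EH+(\sigma^2+2-g)E^2\big]. \eqno(39)
$$

If $\Lambda\le0$, the trace and determinant of $Q'$ are nonnegative. Then $\mu^2\ge m^2-|\beta|$ for $n\ge0$. Including the level $n=-1$, we have in all states
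$$
|c_2|^2\le\exp[\pi(b+|\beta|)/\epsilon]. \eqno(40)
$$
This bound depends on the fields only through $H/E$.

If $\Lambda>0$, we choose a level with $q=\Lambda/2m^2+O(b)$. Up to terms of order $\epsilon$, the eigenvalues of $Q'$ are then $(|\omega|^2\pm\sqrt{|\omega|^4+\Lambda^2})/2m^2$. The diagonal term in $M$ shifts them by at most $m^2+|\beta|$. So for one polarization on this level
$$
\ln|c_2|^2\ge\frac{\pi}{2m^2\epsilon}\Big(\sqrt{|\omega|^4+\Lambda^2}-|\omega|^2\Big)-O(1). \eqno(41)
$$
The right-hand side grows linearly with the field.

Thus the number of pairs per state remains bounded if $\Lambda\le0$, and the rate grows exponentially if $\Lambda>0$. In a purely electric field the first case requires $g\ge2+\sigma^2$. For $H\gg E$ it requires $1\le g\le2$. Both conditions hold only for $g=2$, $\sigma=0$, and then $\Lambda$ vanishes identically.

So the coupling of the $W$-boson is the only one for which the number of pairs per state is bounded at every ratio $H/E$. It is known that $g=2$ is also singled out by the high energy behaviour of tree amplitudes [14]. We stress that our statement concerns eq.~(1). For a composite particle, terms of higher order in the field would also contribute in the overcritical region.

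\section{Propagator of vector boson in constant electromagnetic field}

Suppose that complete orthonormal sets are related as in (27). Then the chronological product $i\langle0_{out}|{\rm T}\,\Psi^\mu(x)\Psi^{\nu\dagger}(x')|0_{in}\rangle/\langle0_{out}|0_{in}\rangle$ is given by eqs.~(80), (81) of [3]:
$$
G_{\rm T}^{\mu\nu}(x,x')=i\int\frac{dp_2dp_3}{(2\pi)^2}\sum_{n,r}\frac1{c_1^*}
\begin{cases}{}^+\psi^\mu_r(x)\,{}_+\psi_r^{\nu*}(x'),&t>t',\\
{}_-\psi^\mu_r(x)\,{}^-\psi_r^{\nu*}(x'),&t<t'.\end{cases} \eqno(42)
$$
For the three-component equation (20) the corresponding function is
$$
\Delta(t,t')=\frac{e^{3i\pi/4}}{2\sqrt{\pi\epsilon}}\sum_rd_rd_r^\dagger\,
\Gamma(-\nu_r^*)\,D_{\nu_r^*}(e^{i\pi/4}z_>)\,D_{\nu_r^*}(-e^{i\pi/4}z_<). \eqno(43)
$$
Here $z_>$ and $z_<$ are the larger and the smaller of $z,z'$. The Wronskian of $D_\nu(x)$ and $D_\nu(-x)$ is $\sqrt{2\pi}/\Gamma(-\nu)$. Hence $\partial_t\Delta$ has a unit jump at $t=t'$, and $(M-K)\Delta=\delta(t-t')$.

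The product in (43) has the proper time representation (93) of [3]. That integral converges absolutely for ${\rm Im}\,\lambda<1$, so by analyticity it applies to all real $\lambda$. The sum over polarizations then becomes a matrix exponential:
$$
\Delta=e^{3i\pi/4}\sqrt{\frac{\epsilon}{2\pi}}\int_0^\infty\frac{ds\;e^{-isM}}{\sqrt{\sinh2\epsilon s}}
\exp\Big\{-\frac i8\big[(z+z')^2\tanh\epsilon s+(z-z')^2\coth\epsilon s\big]\Big\}. \eqno(44)
$$

The propagator for given $p_2,p_3,n$ is
$$
G=T\Delta T^\dagger+C\,\delta(t-t'). \eqno(45)
$$
Indeed, the adjoints of the identities (15) give
$$
WG=R^\dagger(M-K)\Delta T^\dagger+WC=R^\dagger T^\dagger+WC=1.
$$
By construction, $G$ contains only positive frequencies for $t\to+\infty$ and only negative ones for $t\to-\infty$. No other Green function of (1) has this property. The difference of two such functions would be a solution of (1) with the same asymptotic behaviour, and this is excluded by $c_1\ne0$.

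To write (45) in coordinate space, we denote by $V^\mu_A(x)$ the vector obtained by inserting column $A$ of the matrix (13) into (3). It is a first order differential operator in $t$. Then
$$
G^{\mu\nu}(x,x')=\int\frac{dp_2dp_3}{(2\pi)^2}\,e^{ip_2(x_2-x_2')+ip_3(x_3-x_3')}\times
$$
$$
\sum_{n=-1}^\infty\Big[\sum_{A,B}V_A^\mu(x)V_B^{\nu*}(x')\Delta_{AB}(t,t')
+C^{\mu\nu}h_n(x_1)h_n^*(x_1')\,\delta(t-t')\Big]. \eqno(46)
$$
The nonzero $C^{\mu\nu}$ are
$$
C^{33}=-C^{00}=\frac{m^2+q}{|\rho|^2},\qquad
C^{03}=-C^{30}=\frac{i(\epsilon+\gamma)}{|\rho|^2}.
$$

According to (24), the functions (46) and (42) coincide for $t\ne t'$. To compare them at $t=t'$, let $T_1$ be the coefficient of $i\partial_t$ in (13). Since $\partial_t\partial_{t'}\Delta$ contains $-\delta(t-t')$, the difference is $(C-T_1T_1^\dagger)\delta(t-t')$. From (13) and (17) we find
$$
(T_1T_1^\dagger j)^\pm=(Cj)^\pm-j^0/m^2,\qquad j^0=\tfrac12(j^++j^-),
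$$
and the transverse components vanish. Using the completeness of the $h_n$, we obtain
$$
G^{\mu\nu}(x,x')=G_{\rm T}^{\mu\nu}(x,x')-\frac{\delta^\mu_0\delta^\nu_0}{m^2}\,\delta^4(x-x'). \eqno(47)
$$
All dependence on the fields and dipole moments has cancelled in the contact term. It is the same as for a free vector boson [15].

\section{Lagrange function of constant magnetic or electric field}

The function (32) also determines the real part of the Lagrange function when $\sigma=0$ and only one field is present. We start with $E=0$ and pass to Euclidean momenta. Then $K\to-l$ with $l=p_3^2+p_4^2$, and $U\to u=m^2+q+l$.

For $n\ge1$, eqs.~(7) and (8) represent $W$ as ${\rm diag}(u-\beta,u+\beta,u,u)$ minus a matrix of rank one. Therefore
$$
\det W=u^2(u^2-\beta^2)\Big[1-\frac{qu+\beta b}{u^2-\beta^2}-\frac lu\Big]
=m^2u(u-u_+)(u-u_-). \eqno(48)
$$
Here $u_\pm$ are the roots of $m^2u^2-a(a+1)b^2u+a^2b^2l=0$, and they do not depend on $n$. For $n=0$ the expression (48) must be divided by $u+\beta=m^2+l+(g-1)b$. For $n=-1$ the determinant is $m^2+l-(g-1)b$. The factor $m^2$ in (48) contributes a field-independent constant, which we omit. Then
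$$
\mathcal L=-\frac{b}{8\pi^2}\int_0^\infty dl\,\Big\{\sum_{n=0}^\infty\ln[u(u-u_+)(u-u_-)]
+\ln\frac{m^2+l-(g-1)b}{m^2+l+(g-1)b}\Big\}. \eqno(49)
$$

This expression diverges, but $(\partial/\partial m^2)^5(m^4\mathcal L)$ converges absolutely. To see this, note that $(u-u_+)(u-u_-)=u^2(1+X/m^2)$, where $X=O(1/u)$ and each derivative of $X$ with respect to $m^2$ brings another factor $1/u$. After the differentiation all terms are $O(u^{-3})$. The differentiated expression fixes $\mathcal L$ up to the terms $m^{4-2k}b^k$ with $k\le4$. We may therefore work with it and determine $\mathcal L$ up to a polynomial of fourth degree in the field.

Let the field be so weak that $|u_\pm|\le u/2$ and $|g-1|b\le m^2/2$. We represent each logarithm as $\ln A=-\int_0^\infty ds\,(e^{-sA}-e^{-s})/s$. After the differentiation the integrand is $O(s^2e^{-su/3})$ at small $s$ and decreases exponentially at large $s$. So the summation and integrations may be interchanged.

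The sum over $n$ gives $\sum_ne^{-sq}=1/(2\sinh bs)$. The equation for $u_\pm$ is the quadratic equation of Sec.~5 with $\epsilon^2\to-b^2$ and $q\to l$. Both sides of (31) are entire functions of $\epsilon^2$, and hence
$$
s\int_0^\infty dl\,e^{-sl}\,(1+e^{su_+}+e^{su_-})=\Phi(-sb^2/m^2).
$$
Adding the contribution of the last logarithm in (49), we obtain
$$
\mathcal L=\frac1{16\pi^2}\int_0^\infty\frac{ds}{s^3}\,e^{-m^2s}
\Big[\frac{bs}{\sinh bs}\,\Phi\Big(-\frac{sb^2}{m^2}\Big)+4bs\sinh\big((g-1)bs\big)\Big]_{\rm ren}. \eqno(50)
$$
The subscript means that the terms of order $b^0$, $b^2$ and $b^4$ are subtracted. A term of order $b^{2k}$ in the bracket contains at least the factor $s^k$, so the remainder is integrable at $s=0$.

The coefficient of the logarithmic divergence $\frac1{16\pi^2}\int ds/s$ in the subtracted terms is
$$
\frac32m^4+\Big(3g-\frac52\Big)b^2+\frac{(g-2)^2(g^2-g+1)}{6}\,\frac{b^4}{m^4}. \eqno(51)
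$$
A counterterm quartic in the field is thus needed for every $g\ne2$. For $g=2$ it is unnecessary, and the bracket in (50) becomes $bs(1+2\cosh2bs)/\sinh bs$, in agreement with [2].

The Lagrange function of an electric field follows from (50) by the substitution $b^2\to-\epsilon^2$. The bracket becomes
$$
\frac{\epsilon s}{\sin\epsilon s}\,\Phi\Big(\frac{s\epsilon^2}{m^2}\Big)-4\epsilon s\sin\big((g-1)\epsilon s\big).
$$
For $g<2$ the integral converges at large $s$ if $E<E_c$, and for $g\ge2$ it converges for all $E$. The poles at $s=k\pi/\epsilon$ are passed from above, as usual [16]. Their half-residues reproduce (36) term by term. So the determinant of the wave operator and the Bogoliubov coefficients give the same ${\rm Im}\,\mathcal L$ for every $g$.

\end{document}
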